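# Nonparametric two-sample testing for low-rank random graphs at every sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two networks of different sizes are drawn from generalized random dot product graphs, and one wishes to test whether their latent distributions agree. The test of Agterberg, Tang and Priebe is consistent for average degrees much larger than $\log^4 n$. We determine, for each alternative, the sparsity at which consistent testing becomes impossible. We also construct one test, with finite-sample level, that reaches this limit for all alternatives at once. If the smallest tree whose density differs has $k$ edges, consistency is possible exactly when (number of vertices) × (average degree)$^k$ diverges in both graphs. If all tree densities agree, there is a finite critical degree. The test is consistent above it and, for edge kernels bounded away from zero, no test is consistent below it.

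## 1 Introduction

Networks that one wants to compare often have different sizes and no vertex correspondence. Agterberg, Tang and Priebe (2020) formulate this comparison as a test of equality of the latent distributions of two generalized random dot product graphs. Let the graphs have $n$ and $m$ vertices and sparsity factors $\alpha_n$ and $\beta_m$. Their main theorems show that a kernel statistic of aligned spectral embeddings is consistent when
$$\min(n\alpha_n,m\beta_m)\gg\log^4\max(n,m),\qquad m\asymp n,\qquad n\alpha_n\asymp m\beta_m .$$
They leave sparser graphs open.

The best conceivable result is one test that is consistent whenever a test designed for the given alternative is. We prove this, subject to the two qualifications below. Our contributions are as follows.

- We construct a test of level $a$ for all sizes and sparsities, with no relation required between the two graphs.
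- When some tree density differs, we give a necessary and sufficient condition for consistency, and the test attains it. The average degrees may tend to zero polynomially.
- When all tree densities agree, the test is consistent above a finite critical degree. Below it we prove contiguity, for arbitrary latent distributions with positive kernels.
- The results persist when the sparsity factors are estimated.

Both qualifications concern the case of equal tree densities. The critical degree itself is not covered, and the impossibility result there needs kernels bounded away from zero.

Section 2 gives the setting, Section 3 the results and the test, and Section 4 what remains open. Proofs are in Appendix A.

**Notation.** Constants $C$ may change between lines. We write $\operatorname{avg}$ for a uniform average, $D(\cdot\|\cdot)$ for relative entropy, and $\mathrm{kl}(u,v)=u\log(u/v)-u+v$. Two sequences of laws are *mutually contiguous* if the same sequences of events have vanishing probability under both.

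## 2 Preliminaries

We use the model of Rubin-Delanchy et al. (2022). Let $\mathbf I_{p,q}=\mathrm{diag}(\mathbf I_p,-\mathbf I_q)$.

**Definition 2.1.** Let $F_X$ be a compactly supported law on $\mathbb R^{p+q}$ with nonsingular second moment matrix. Suppose its *kernel* $W(x,y)=x^\top\mathbf I_{p,q}y$ lies in $[0,1]$ on the support. The graph $\mathrm{GRDPG}(F_X,n,\alpha_n)$ has i.i.d. labels $X_i\sim F_X$ and, for $i<j$, conditionally independent edges with probabilities $\alpha_nW(X_i,X_j)$. The kernel is *positive* if it is bounded away from zero on the support.

A kernel always comes with its label law. Let $\mathcal W_d$ be the class of kernels with $p+q\le d$, together with the zero kernel. We observe independent graphs $\mathrm{GRDPG}(F_X,n,\alpha_n)$ and $\mathrm{GRDPG}(F_Y,m,\beta_m)$, with kernels $W,U\in\mathcal W_d$. We test $H_0:F_X\simeq F_Y$, meaning that the signatures agree and the laws differ by an element of $\mathbb O(p,q)$. Only the bound $d$ is known.

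### 2.1 Two invariants of an alternative

For a forest $T$ with $e(T)$ edges, let $t(T,W)=\mathbb E\prod_{ij\in T}W(X_i,X_j)$. This is positive for every nonzero kernel. Define
$$k^*=\min\{e(T):T\text{ a tree},\ t(T,W)\ne t(T,U)\}\in\{1,2,\dots,\infty\}.$$

Let $\mathcal P_n(cW)$ be the law of the multigraph with $\mathrm{Poisson}(cW(X_i,X_j)/n)$ edges between $i<j$. The *edit distance* between multigraphs is the $\ell^1$ distance between their edge counts, and "Lipschitz" refers to this distance. Let $\mathsf d_n(W,U;c)$ be the least expected edit distance over couplings of $\mathcal P_n(cW)$ and $\mathcal P_n(cU)$. Thinning shows that it is nondecreasing in $c$. Define
$$c^*=\inf\{c:\liminf_n\mathsf d_n(W,U;c)/n>0\}.$$

## 3 Consistent Hypothesis Testing

**Theorem 3.1.** Fix $d$ and $a\in(0,1)$. The test $\Psi$ of Section 3.2 has level $a$ for all $n,m,\alpha_n,\beta_m$. Let $F_X\not\simeq F_Y$ and $n,m\to\infty$.

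1. Suppose $k^*<\infty$. The power of $\Psi$ tends to one if
$$\min\{n(n\alpha_n)^{k^*},\,m(m\beta_m)^{k^*}\}\to\infty .$$
Otherwise no level-$a$ test has power tending to one.
2. Suppose $k^*=\infty$. Then $1\le c^*<\infty$, and the power of $\Psi$ tends to one if $\liminf\min(n\alpha_n,m\beta_m)>c^*$. If this lower limit is less than $c^*$ and $W,U$ are positive, no level-$a$ test has power tending to one.

The impossibility statements cover tests that know $W$ and $U$. They come from the following result.

**Theorem 3.2.**

1. If $k\le k^*$ is a positive integer and $n(n\alpha_n)^k=O(1)$, then $\mathrm{GRDPG}(F_X,n,\alpha_n)$ and $\mathrm{GRDPG}(F_Y,n,\alpha_n)$ are mutually contiguous.
2. Let $W,U$ be positive bilinear kernels with compactly supported labels. If $\liminf_n\mathsf d_n(W,U;c')/n=0$, then for every $c<c'$,
$$\sup_nD\big(\mathcal P_n(cW)\,\|\,\mathcal P_n(cU)\big)<\infty .$$

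**Corollary 3.3.** For any $W,U\in\mathcal W_d$, positive or not, and any $c<c^*$, we have $\mathsf d_n(W,U;c)=o(n)$.

**Corollary 3.4.** Suppose the sparsity factors are unknown and are identified by requiring $t(K_2,\cdot)=1/2$. Then Theorem 3.1 holds with each factor replaced, in the test, by twice the observed edge density.

### 3.1 Interpretation

For $W(x,y)=xy$ on $[0,1]$, the number $k^*$ is the order of the first moment at which $F_X$ and $F_Y$ differ. So each threshold $n\alpha_n\asymp n^{-1/k}$ occurs. The degree-corrected alternatives simulated by Agterberg et al. have $k^*=2$. They are detectable exactly when $n\alpha_n\gg n^{-1/2}$ and $m\beta_m\gg m^{-1/2}$.

Two balanced homogeneous blockmodels with the same mean degree have $k^*=\infty$. For example, take $(1+\theta xy)/2$ with uniform labels $\pm1$, and two distinct values $\theta_1,\theta_2\in(0,1)$. Mossel, Neeman and Sly (2015) show that this model is contiguous to Erdős–Rényi when $c\theta^2<2$. When $c\theta^2>2$ it is singular to Erdős–Rényi and $\theta$ is estimable. Hence $c^*=2/\max(\theta_1,\theta_2)^2$.

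### 3.2 The test

We combine countably many elementary tests. Each has an *effective size*.

*Tree test $(T,\epsilon)$.* Count the injective homomorphisms of the tree $T$ into the first graph, and divide by $n(n-1)\cdots(n-e(T))\,\alpha_n^{e(T)}$. Do the same for the second graph, and reject if the results differ by more than $\epsilon$. The effective size is
$$\min\{n(1\wedge n\alpha_n)^{e(T)},\ m(1\wedge m\beta_m)^{e(T)}\}.$$

*Fit test $(c,\epsilon)$.* The effective size is $\min(n,m)$ if $\min(n\alpha_n,m\beta_m)\ge c$, and zero otherwise.

1. Thin the graphs to sparsity factors $c/n$ and $c/m$.
2. Fix a finite $\mathcal V\subset\mathcal W_d$ that is an $\epsilon$-net for $\sup_n\mathsf d_n(\cdot,\cdot;c)/n$.
3. For each graph size and each pair in $\mathcal V$, fix a 1-Lipschitz function whose two means differ by $\mathsf d_n$. It exists by Kantorovich duality.
4. Say that a graph on $n$ vertices *fits* $V$ if each of these functions is within $2\epsilon n$ of its mean under $\mathcal P_n(cV)$. Reject if no $V\in\mathcal V$ fits both graphs.

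Enumerate the elementary tests with rational parameters. Choose $R_j\ge j$ so that test $j$ has level $a2^{-j}$ whenever its effective size is at least $R_j$; Section A.2 shows that this is possible. The test $\Psi$ runs those whose effective size reaches $R_j$, and rejects if one of them does.

### 3.3 Relation to Previous Results

Tang et al. (2017) and Agterberg et al. (2020) compare estimated latent positions, which requires growing degrees. Ghoshdastidar et al. (2017) compare a chosen network statistic and detect the alternatives that change it. Tree counts as graphon moments go back to Bickel, Chen and Levina (2011). Equality of all tree densities is the fractional isomorphism of Grebík and Rocha (2022), and Dan (2026) studies its consequences for testing.

The closest published work on Theorem 3.2(2) is Mossel, Sly and Sohn (2024). They compare a blockmodel with an Erdős–Rényi graph, proving contiguity below the weak recovery threshold and singularity along a subsequence above it. Here both hypotheses may carry recoverable structure, and the latent distributions may be continuous. Coupling sparse graphs with $o(n)$ edits is the essential equivalence of Bollobás and Riordan (2011).

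The fit test adapts Yatracos (1985). Lemma A.3 uses the enriched free energy and the Hamilton–Jacobi viewpoint of Dominguez and Mourrat (2024). Side observations that force concentration, and the one-vertex cavity step, are standard tools (Aizenman, Sims and Starr, 2003; Coja-Oghlan et al., 2018).

## 4 Discussion

When $k^*<\infty$, Theorem 3.1 settles consistency with no gap and no extra hypothesis. When $k^*=\infty$, the critical degree is left open. For kernels with zeros we obtain below $c^*$ only Corollary 3.3, which excludes tests that tolerate $o(n)$ edge changes. We do not claim that the fit test runs in polynomial time, and we do not treat infinite rank or local alternatives.

## Appendix A. Proofs of Main Results

### A.1 Poisson models and the key lemmas

A *model* consists of a compactly supported label law, finitely many symmetric bilinear kernels $W_k$ (*colours*), and finitely many linear functionals $\lambda_a$ (*probes*). All are positive on the support. Draw i.i.d. labels $x_1,\dots,x_n$. A *site* $e$ is of one of two kinds:

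- a pair $i<j$ with a colour, where $\Lambda_e=W_k(x_i,x_j)$ and $\varpi_e=1/n$;
- a vertex with a probe, where $\Lambda_e=\lambda_a(x_i)$ and $\varpi_e=1$.

Given the labels, the sites carry independent Poisson processes of rates $\varpi_e\Lambda_e$. The data $G$ at time $s$ (by default $s=1$) are the counts, which are sufficient for the history. We call $s\varpi_e$ the *exposure* of $e$.

Let $L$ be the likelihood ratio against $\Lambda\equiv1$, and let $\langle\cdot\rangle$ denote posterior expectation. Put $\nabla_e\phi=\phi(G+e)-\phi(G)$, $\operatorname{av}u=n^{-1}\sum_e\varpi_eu_e$ and $\|u\|^2=\operatorname{av}u^2$. For two models $P,Q$ on the same sites, primes refer to $Q$, $\ell=\log(L/L')$ and $D=\mathbb E_P\ell$. We use four standard facts, for $0<z\le1$.

- **(F1)** $\nabla_e\log L=\log\langle\Lambda_e\rangle$. In particular $\log L$ and $\ell$ are Lipschitz.
- **(F2)** A 1-Lipschitz $\phi$ satisfies $P(|\phi-\mathbb E\phi|>nz)\le Ce^{-nz^2/C}$. This is Poisson concentration given the labels, followed by bounded differences in the labels. It does not need positivity.
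- **(F3)** The derivative of $D$ in the exposure of $e$ is $\mathbb E_P\,\mathrm{kl}(\langle\Lambda_e\rangle,\langle\Lambda_e\rangle')$. Taking $\Lambda'\equiv1$ gives the derivatives of $\mathbb E\log L$.
- **(F4)** By (F2) applied to $\ell$, $P(E)\le Ce^{-nz^2/C}+e^{D+nz}Q(E)$.

Along an infinite set of $n$, a sequence of events is *rare* if its probabilities are eventually at most $e^{-\gamma n}$ for some $\gamma>0$.

**Lemma A.1.** Along such a set, each of the following implies the others: $\mathsf d_n(P,Q)=o(n)$; $D=o(n)$; every $Q$-rare sequence is $P$-rare. We then call $P$ and $Q$ *equivalent*.

*Proof.* The first gives the second, since $D\le\mathbb E_P\ell-\mathbb E_Q\ell\le C\mathsf d_n$. The second gives the third by (F4). The third and (F2) force the two means of any 1-Lipschitz function to be within $o(n)$, and duality gives the first. ∎

**Lemma A.2.** Under the hypotheses of Theorem 3.2(2), there are $c_1>c$ and models $P,Q$, with labels $(\sigma,\tau)$ and $(\sigma,\tau')$, having the following properties.

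1. The vector $\sigma$ has the same law in both, its coordinates are the probes, and $\mathbb E[\tau\mid\sigma]=0$, $\mathbb E[\tau'\mid\sigma]=0$.
2. Colour $k\in\{0,1,2,3\}$ has kernel $W_k^0(\sigma_i,\sigma_j)+\tau_i^\top J_k\tau_j$ in $P$, and $W_k^0(\sigma_i,\sigma_j)+\tau_i'^\top J'_k\tau'_j$ in $Q$.
3. Colour $0$ gives $c_1W$ and $c_1U$. Moreover $W^0_1=W^0_2=W^0_3$, the matrices $J_1,J_2'$ are positive definite, and $J_2,J_3,J_1',J_3'$ vanish.
4. $\liminf D/n=0$.

**Lemma A.3.** For each model there are $b\in(0,1/3]$ and a convex function $f$ with $|n^{-1}\mathbb E\log L-f(s)|\le Cn^{-b}$ at all times $s\le2$.

For the models of Lemma A.2, take a common $b$. Let $D(n,\alpha,s)$ be the relative entropy with edge exposure $\alpha$ and probe exposure $s$. It is nondecreasing in each argument. Define
$$\mathcal D(\nu,s)=\mathbb E\,D(N,S/\nu,S),\qquad N\sim\mathrm{Poisson}(\nu),\quad S=s+\nu^{-1/2}\mathrm{Exp}(1).$$

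**Lemma A.4.** There is $\rho>0$ with the following property. For every small $\epsilon$ there is a finite union of intervals $\mathcal B_\epsilon$, of total length at most $\epsilon^\rho$, such that
$$\nu\,\partial_\nu\mathcal D\le\epsilon^\rho(\partial_s\mathcal D+1)$$
whenever $s\in[1/2,1]\setminus\mathcal B_\epsilon$, $\nu^{-b}\le\epsilon$ and $\mathcal D(\nu,s)\le\epsilon\nu$.

Thus, once the relative entropy is small compared with the number of vertices, it stops growing at the price of a slightly smaller degree.

### A.2 Proofs of the theorems and corollaries

For $n\alpha_n=O(1)$, deleting multiplicities from $\mathcal P_n(n\alpha_nW)$ gives the GRDPG up to $o(1)$ in total variation. Indeed, given the labels, the squared Hellinger distance is $O(n^2\alpha_n^3)$. So contiguity can be proved for the Poisson models.

**Proof of Theorem 3.2(1).** Run the degree $c\le1$ as time. Let $\mathcal F$ be the set of forests with at most $k$ edges in each component, and put $D^*(c)=\sum_{G\in\mathcal F}\mathrm{kl}(P(G),Q(G))$. The graph process adds $ij$ at rate $\langle W_{ij}\rangle/n$ under $P$, and at rate $\langle U_{ij}\rangle'/n$ under $Q$.

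Jumps inside $\mathcal F$ contribute to $\partial_cD^*$ as in (F3). A jump out of $\mathcal F$ with rates $u,u'$ contributes
$$-uP\ell+u'(P-Q)\le uQ+u'P .$$
The components of two given vertices contain at least $l$ edges with probability $O(c^l)$. So the jumps out of $\mathcal F$ have total expected rate, and total contribution, $O(1+nc^k)$.

Now let $G+ij\in\mathcal F$, and let $A$ be the union of the components of $i$ and $j$. Define
$$t_c(A,W)=\mathbb E\prod_{vw\in A}W(X_v,X_w)\prod_{v\in A}e^{-cW(X_v,\mathbb EX)},$$
which is bounded below. Given the labels outside $A$, the posterior in $A$ has these weights up to a factor $\exp O(|\bar x-\mathbb EX|+1/n)$, where $\bar x$ is the mean label. Hence $\langle W_{ij}\rangle$ is bounded below, and
$$\langle W_{ij}\rangle=\frac{t_c(A+ij,W)}{t_c(A,W)}+O\big(\langle|\bar x-\mathbb EX|\rangle+1/n\big).$$
The same holds for $U$.

Expanding the exponentials attaches leaves to $A$. So the two ratios differ by $O(c^{k-1-e(A)})$, and their mean square difference is $O(c^{k-1})$. Also $\mathbb E_P\langle n|\bar x-\mathbb EX|^2\rangle\le C$. The inequality
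$$Pg\le\mathrm{kl}(P,Q)+Q(e^g-1)\tag{1}$$
and the sub-Gaussian tails of $\bar y$ give $\mathbb E_P[\langle n|\bar y-\mathbb EY|^2\rangle';\mathcal F]\le C(1+D^*)$.

Therefore $\partial_cD^*\le C(1+nc^{k-1}+D^*)$, and $D^*\le C(c+nc^k)$ by Grönwall's inequality. When $nc^k=O(1)$ this is bounded, and $P(\mathcal F^c)\le C(c+nc^{k+1})\to0$. Applying (1) with $g$ a large multiple of an indicator gives contiguity in one direction. The other is symmetric. ∎

**Proof of Theorem 3.2(2).** Take $P,Q,c_1$ from Lemma A.2. By convexity of relative entropy, one extra vertex raises $D(n,\alpha,s)$ by at most $C(1+n\alpha+s)$. With (F3) this gives $\mathcal D(n,1)\le D(n,1/n,1)+C\sqrt n$. So for any small $\epsilon_0$ there is $\nu_0$ with
$$\nu_0^{-b}\le\epsilon_0,\qquad\mathcal D(\nu_0,1)+1<\epsilon_0\nu_0 .$$

Put $\epsilon_j=2^{-bj}\epsilon_0$ and start from $(\nu_0,1)$. For $\nu\in[2^j\nu_0,2^{j+1}\nu_0]$, move $s$ according to $\nu\,ds/d\nu=-\epsilon_j^\rho$. On meeting an interval of $\mathcal B_{\epsilon_j}$, jump to its left end. Jumps do not increase $\mathcal D$. While $\mathcal D\le\epsilon_0\nu_0$, which is at most $\epsilon_j\nu$, Lemma A.4 gives $\nu\,d\mathcal D/d\nu\le\epsilon_j^\rho$.

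Let $\delta=2\sum_j\epsilon_j^\rho$, which tends to zero with $\epsilon_0$. Along the whole path, $\mathcal D$ increases by at most $\delta$ and $s$ decreases by at most $\delta$. Hence $\mathcal D(\nu,1-\delta)\le\epsilon_0\nu_0$ for all $\nu\ge\nu_0$.

Take $\nu=(1+\delta)n$, so that $N\ge n$ with probability at least $1/2$ for large $n$. By monotonicity, $D(n,(1-\delta)/\nu,1-\delta)\le2\epsilon_0\nu_0$. Discard everything except colour $0$, and choose $\epsilon_0$ so that $c_1(1-\delta)/(1+\delta)>c$. ∎

**Proof of Corollary 3.3.** Adding a constant $\kappa>0$ to both kernels makes them positive and does not increase $\mathsf d_n$. Theorem 3.2(2) and Lemma A.1 give $\mathsf d_n(W+\kappa,U+\kappa;c)=o(n)$. So $\mathsf d_n(W,U;c)\le c\kappa n+o(n)$ for every $\kappa$. ∎

**Proof of Theorem 3.1.**

*Impossibility.* Under either hypothesis there is a subsequence along which one graph, say the first, falls under Theorem 3.2. In case 2, use thinning and the fact that bounded relative entropy in both directions implies mutual contiguity. The alternative $(W,U)$ is then mutually contiguous with the null $(U,U)$. A test with power tending to one would have size tending to one.

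*Tree tests.* The normalized count is unbiased for $t(T,W)$. Two copies of $T$ sharing $v\ge1$ vertices and $e<v$ edges contribute $O(n^{-v}\alpha_n^{-e})$ to its variance. So the variance is at most $C_T/[n(1\wedge n\alpha_n)^{e(T)}]$. Chebyshev's inequality gives the existence of $R_j$ and the power statement in case 1.

*Fit tests.* Choose a basis of maximal determinant in the support. By Cramer's rule, $W=\xi^\top M\xi'$ with coordinates $\xi\in[-1,1]^d$ and $M\in[0,1]^{d\times d}$. Thus any sequence in $\mathcal W_d$ has a subsequence converging in $L^1$, under a suitable coupling of the labels, to a member of $\mathcal W_d$. Since $\mathsf d_n/n$ is at most $c$ times the $L^1$ distance, $\mathcal W_d$ is compact and the net exists.

A thinned graph is within expected edit distance $O(c^2)$ of its Poisson version. Under the null, (F2) shows that the nearest net point fits both graphs with probability tending to one, uniformly. So $R_j$ exists.

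Under the alternative, take a rational $c$ between $c^*$ and $\liminf\min(n\alpha_n,m\beta_m)$. Suppose that no fit test $(c,\epsilon)$ is consistent. For each $\epsilon$, some $V_\epsilon$ then fits both graphs with probability not tending to zero. Apply (F2) to the function associated with $V_\epsilon$ and the net point nearest $W$. It gives $\mathsf d_n(V_\epsilon,W;c)\le5\epsilon n$ for infinitely many $n$, and the same holds for $U$.

A limit point $V$ of $V_\epsilon$ therefore has $\liminf\mathsf d_n(V,W;c)/n=\liminf\mathsf d_n(V,U;c)/n=0$. By Corollary 3.3 and the triangle inequality, $\mathsf d_n(W,U;c_1)=o(n)$ for all $c_1<c$. This contradicts $c>c^*$.

*The bound $c^*\ge1$.* For $c<1$ the graphs are subcritical, so all but an arbitrarily small multiple of $n$ edges lie in tree components of bounded size. The number of components isomorphic to $T$ is $nc^{e(T)}t_c(T,W)/|\mathrm{Aut}\,T|+o_P(n)$. If $k^*=\infty$, then $t_c(T,W)=t_c(T,U)$. Matching components and relabelling at random gives $\mathsf d_n=o(n)$.

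*The bound $c^*<\infty$.* Let $c\ge1$. By Bernstein's inequality and a union bound over pairs of vertex sets, $nG/c$ is within cut distance $C/\sqrt c+o_P(1)$ of its kernel. So $c^*=\infty$ forces $W$ and $U$ to have cut distance zero.

The infimum over couplings that defines the cut distance is attained (Janson, 2013, Section 6). Hence some coupling has $W(X,\tilde X)=U(Y,\tilde Y)$ almost surely, where $(\tilde X,\tilde Y)$ is an independent copy of $(X,Y)$. Multiplying by $\tilde X$ and averaging shows that $X$ is a linear image of $Y$, and symmetrically. This invertible map preserves the bilinear forms, so $F_X\simeq F_Y$. ∎

**Proof of Corollary 3.4.** The ratio $\hat\alpha_n/\alpha_n$ has mean one and variance $O(1/n+1/(n^2\alpha_n))$. An estimated effective size of at least $R$ implies $n\ge R$ and $n^2\hat\alpha_n\ge R/C$. Fix $\delta>0$. The probability of this together with $|\hat\alpha_n/\alpha_n-1|>\delta$ tends to zero uniformly as $R\to\infty$. (Use Markov's inequality if $n^2\alpha_n\le\sqrt R$, and Chebyshev's otherwise.)

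A relative error $\delta$ changes the tree statistics by a factor $1+O(\delta)$, and the thinned graphs by $O_P(\delta n)$ edges. The preceding proof applies with $\delta$ small compared with $\epsilon$. ∎

### A.3 Proof of Lemma A.2

**Step 1: a maximal system of probes.** A *system* consists of a number $t>c$, finitely many pairs $(\lambda_a,\lambda'_a)$ of positive linear functionals, and an infinite set of $n$ along which $P=(tW;\lambda_a)$ and $Q=(tU;\lambda_a')$ are equivalent. The empty list with $t=c'$ is a system. Choose one whose pairs span a space $\mathcal S$ of maximal dimension.

Put $\sigma=(\lambda_a(x))_a$ and $\sigma'=(\lambda'_a(y))_a$. The frequency of each vector $o$ of probe counts concentrates, so its probability is the same in both models. The Poisson probabilities $\psi_o(\sigma)$ span a dense space of continuous functions. Hence $\sigma$ and $\sigma'$ have the same law.

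Fix $t_1\in(c,t)$ and $\beta=(t-t_1)/2$. Split the edges into old ones, of rate $t_1$, and fresh ones. Let $u\in[1/2,1]^n$ be a randomized function of the old edges and the probes. Put $z=\operatorname{avg}u_jx_j$, and under $Q$ put $z'=\operatorname{avg}u_jy_j$.

Orient the fresh edges at random, keep $i\to j$ with probability $u_j$, and record only the out-degrees. Given the labels and $u$, these are independent Poisson variables with means $\beta W(x_i,z)+O(1/n)$. Let $P^{z_0}$ be the model with kernel $t_1W$, the old probes, and the new probe $\beta W(\cdot,z_0)$. Define $Q^{z_0'}$ likewise. Comparing Poisson likelihoods, every event $E$ of the processed data satisfies, for large $n$,
$$P(E,\ |z-z_0|\le\delta)\le e^{C\delta n}P^{z_0}(E)+e^{-n}.\tag{2}$$
The same holds for $Q$.

*Claim.* Suppose that, along a subsequence, $P(|z-z_0|\le\delta)\ge e^{-o(n)}$ for every $\delta>0$. Let $\mathcal Z$ be a compact set of possible values of $z'$ such that $\{\mathrm{dist}(z',\mathcal Z)>\delta\}$ is $Q$-rare for every $\delta>0$. Then $(W(\cdot,z_0),U(\cdot,z_0'))\in\mathcal S$ for some $z_0'\in\mathcal Z$.

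By maximality, it suffices to find $z_0'$ with $P^{z_0}$ and $Q^{z_0'}$ equivalent along a further subsequence. If there is none, each $z_0'$ has a $Q^{z_0'}$-rare event with $P^{z_0}$-rare complement, namely $\{\ell>D/2\}$. By (2) and compactness, some finite intersection $E$ of these events is $Q$-rare. By (2) again, $P(E)\ge e^{-o(n)}$. This contradicts equivalence, because processing the data preserves the last condition of Lemma A.1.

**Step 2: the common part.** Apply the claim with $u\equiv1$, and with $u_j=(1+\mathbf 1\{o_j=o\})/2$, taking $\mathcal Z$ to be a point. It gives
$$\big(\mathbb E[W(\cdot,X)\psi(\sigma(X))],\ \mathbb E[U(\cdot,Y)\psi(\sigma'(Y))]\big)\in\mathcal S$$
for $\psi=\psi_o$, and hence for all bounded $\psi$. So there is a single kernel $W^0$, linear in its first argument, with
$$\mathbb E[W(x,X)\mid\sigma(X)]=W^0(\sigma(x),\sigma(X)),\qquad\mathbb E[U(y,Y)\mid\sigma'(Y)]=W^0(\sigma'(y),\sigma'(Y)).$$
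Conditioning also on $\sigma(x)$ shows that $W^0$ is symmetric, and so bilinear. Diagonalizing the remainder gives $W=W^0+\tau^\top J\tau$. Here $J$ is invertible, $\tau$ is linear in $x$, $\mathbb E\tau\tau^\top=\mathbf I$ and $\mathbb E[\tau\mid\sigma]=0$. Decompose $U$ in the same way.

We claim that for every $\delta>0$ and all randomized functions $u\in[-1,1]^n$ of the old edges and probes,
$$\{|\operatorname{avg}u_i\tau_i|>\delta\}\ \text{ is rare.}\tag{3}$$
Otherwise, use $(3+u)/4$ and pass to a subsequence. By compactness the claim applies to some $z_0$ with $\tau(z_0)\ne0$. Then $\tau^\top J\tau(z_0)$ is a function of $\sigma$ with conditional mean zero. So it vanishes, which is impossible. By symmetry, (3) also holds for $\tau'$ under $Q$.

**Step 3: the extra colours.** Suppose a procedure supplies, outside a rare event, linearly many ordered pairs $(i,j)$ that are i.i.d. given the labels. Suppose their probabilities are proportional to $K(x_i,x_j)$, up to a factor $1+O(|\bar x-\mathbb Ex|)$. For small $\kappa$, use a $\mathrm{Poisson}(\kappa n\,\mathbb EK/2)$ number of them as edges, discarding loops. The intensities match those of the colour $\kappa K$ up to the same factor. As in (2), the simulated and exact laws, labels included, have the same rare events.

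We have two such procedures.

- Set aside half of the probe arrivals. Those of probe $a$ fall on i.i.d. vertices with probabilities proportional to $\sigma_{ia}$. Pairing them gives any $K=\sum_{a,b}\Gamma_{ab}\sigma_{ia}\sigma_{jb}$ with $\Gamma_{ab}\ge0$. The procedure is the same under $P$ and $Q$.
- Set aside a small fraction $\delta$ of the vertices, and thin the graph on the rest to the kernel $c_1W$, where $c_1=(1-2\delta)t_1>c$. A reserved vertex with exactly two old edges to the rest supplies a pair, with
$$K(x,\tilde x)=\mathbb E\big[e^{-t_1(1-\delta)W(X,\mathbb EX)}W(X,x)W(X,\tilde x)\big].$$
The exponential is a function of $\sigma(X)$. So $K=K^0(\sigma,\tilde\sigma)+\tau^\top A\tilde\tau$, with $K^0$ bilinear and $A$ positive definite.

Let $\Gamma=C_0\sum_{a,b}\sigma_a\tilde\sigma_b$, with $C_0$ so large that $\Gamma-K^0$ has nonnegative coefficients in both models. On the unreserved vertices, let $P_\theta$ have probes $\sigma/2$ and colours
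$$c_1W,\qquad\kappa(\Gamma+\theta\tau^\top A\tilde\tau),\qquad\kappa\Gamma,\qquad\kappa\Gamma .$$
Define $Q_\theta$ analogously, with its term in $\tau'$ in colour $2$. The models $P_0$ and $Q_0$ are equivalent, since one procedure simulates both.

All $P_\theta$, $0\le\theta\le1$, arise by thinning and superposition from a single simulated model. So (3) holds for them uniformly in $\theta$. Taking $u$ from a posterior sample gives $\mathbb E\operatorname{avg}_{i,j}\langle\tau_i^\top A\tau_j\rangle^2\to0$. For 1-Lipschitz $\phi$, it follows that
$$\partial_\theta\mathbb E_\theta\phi=\frac\kappa n\sum_{i<j}\mathbb E_\theta\big[\langle\tau_i^\top A\tau_j\rangle\nabla_{ij}\phi\big]=o(n).$$
Thus $P_1$ is equivalent to $P_0$, and likewise $Q_1$ to $Q_0$. After rescaling $\sigma$, the models $P_1,Q_1$ are as required. ∎

### A.4 Proof of Lemma A.3

Let $\mathcal X$ be the convex hull of the support. Choose a finite spanning set $\mathcal L$ of positive linear functionals whose convex hull contains every $W_k(y,\cdot)$, $y\in\mathcal X$. Enlarge the model as follows.

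- Observe the edges up to time $t\le s$, and the original probes up to time $s$.
- Observe the members of $\mathcal L$ as probes up to time $\delta$.
- For a finite measure $h$ on $\mathcal X$, each vertex $i$ and each colour $k$, observe a Poisson process of intensity $W_k(y,x_i)h(dy)$.

Let $f_n(t,h,\delta)=n^{-1}\mathbb E\log L$, which is weakly continuous in $h$. Let $\pi_n$ be the law of $\langle x_1\rangle$. Put $\varphi(z)=\mathrm{kl}(z,1)$ and
$$K(\pi,\pi')=\sum_k\iint\varphi(W_k(y,y'))\,\pi(dy)\pi'(dy').$$
By (F3), the derivative of $f_n$ in $h$, in the direction $h'$, is $K(\pi_n,h')$. Also $\partial_\delta f_n$ is nonnegative, bounded and nondecreasing in $\delta$.

**Step 1.** Let $\omega=\partial_\delta f_n(\delta+\eta)-\partial_\delta f_n(\delta)$. For some $b_0\in(0,1)$,
$$|\partial_tf_n-\tfrac12K(\pi_n,\pi_n)|\le C(\omega+\eta^{-1}n^{-1/2})^{b_0}.\tag{4}$$

By strong convexity of $\varphi$, extra $\mathcal L$-probes of duration $\eta$ move the posterior means by at most $C\omega$ in mean square. They also estimate $\operatorname{avg}u_i\cdot x_i$ with mean square error $C/(\eta n)$, for any bounded randomized function $u$ of the data. Take $u$ from a centred posterior sample. This gives $\mathbb E\operatorname{avg}_{i,j}|\mathrm{Cov}(x_i,x_j)|^2\le C(\omega+1/(\eta n))$ for the posterior covariances. By (F3), $\partial_tf_n$ therefore equals $\frac12\mathbb EK(\hat\pi,\hat\pi)$ within the error in (4), where $\hat\pi$ is the empirical law of the $\langle x_i\rangle$.

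Next fix $y$ and $k$, and add the probe $W_k(y,\cdot)$ for a time $\eta$. It can be obtained from the $\mathcal L$-probes, so it too moves the means by at most $C\omega$ in mean square. Let $Z=\operatorname{avg}_i\varphi(W_k(y,\langle x_i\rangle))$. The increment of $\log L$ is $n\eta Z$, plus a martingale of variance $O(n)$, plus an error of mean absolute value $O(n\eta\sqrt\omega)$. By (F2),
$$\mathbb E|Z-\mathbb EZ|\le C(\sqrt\omega+\eta^{-1}n^{-1/2}).$$
Since $Z$ is Lipschitz in $y$, a net makes this bound uniform in $y$ at the cost of a smaller exponent. This proves (4).

**Step 2.** If $\pi^0,\pi^1$ are the laws of a martingale pair $(y_0,y_1)$, then $K(\pi^1-\pi^0,\pi^1-\pi^0)\ge0$. To see this, take an independent copy $(y_0',y_1')$ and put $w_{ij}=W_k(y_i,y'_j)$. The contribution of colour $k$ is
$$\mathbb E\,w_{11}\log\frac{w_{11}w_{00}}{w_{10}w_{01}}\ \ge\ \mathbb E\Big[w_{11}-\frac{w_{10}w_{01}}{w_{00}}\Big]=0 .$$

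**Step 3.** Let $n,N\ge n_0$, $\eta=n_0^{-1/4}$ and $\zeta=n_0^{-1/8}$. Let $\tilde f$ and $\tilde\pi$ be the averages of $f_N$ and $\pi_N$ over $[\delta,\delta+\zeta]$. Then $\partial_\delta^2\tilde f\le C/\zeta$, and the average of $\omega$ is at most $C\eta/\zeta$. By Step 2, the average of $K(\pi_N,\pi_N)$ is at least $K(\tilde\pi,\tilde\pi)$. So (4) gives
$$\partial_t\tilde f\ge\tfrac12K(\tilde\pi,\tilde\pi)-\varrho,\qquad\varrho=Cn_0^{-b_0/8}.$$

Maximize $f_n-\tilde f-(\delta-C_1\zeta)^2/\zeta-3\varrho t$ over $t\in[0,s]$, measures $h$ of mass $s-t$, and $\delta\in[0,1]$. For large $C_1$ and $n_0$, the maximizing $\delta$ is interior and $O(\zeta)$. At that point,
$$f_n(\delta+2\eta)-f_n(\delta)-2\eta\,\partial_\delta f_n(\delta)\le C\eta^2/\zeta .$$
By convexity $\omega\le C\eta/\zeta$ for $f_n$ as well. Hence $\partial_tf_n\le\frac12K(\pi_n,\pi_n)+\varrho$, if the constant in $\varrho$ is large.

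If $t>0$, decrease $t$ and increase $h$ in the direction $(\pi_n+\tilde\pi)/2$. The derivative of the objective is
$$-\partial_tf_n+\partial_t\tilde f+\tfrac12K(\pi_n,\pi_n)-\tfrac12K(\tilde\pi,\tilde\pi)+3\varrho\ \ge\ \varrho>0,$$
a contradiction. So the maximum is at $t=0$. There the vertices are independent, and $f_n=f_N\le\tilde f$.

It follows that $f_n(s,0,0)\le f_N(s,0,0)+C(\varrho+\zeta)$. Exchanging $n$ and $N$ proves convergence at a polynomial rate. Convexity in $s$ follows from (F3) and Jensen's inequality. ∎

### A.5 Proof of Lemma A.4

Put $\eta=\epsilon^{1/12}$, $\omega=\eta^{1/2}$ and $\gamma=\epsilon^{1/200}$. Cut $[1/2,1]$ into cells of length $\eta$. Let $\mathcal B_\epsilon$ be the union of the cells over whose $3\eta$-neighbourhood the right derivative of $f_P+f_Q$ increases by more than $\omega$. Its length is $O(\omega)$.

Call $(N,S)$ *typical* if $|N-\nu|\le\nu^{2/3}$ and $S-s\le\nu^{-1/3}$. Other values contribute less than any power of $\nu$ to the expectations below. Until Step 6, fix a typical pair, rename it $(n,s)$, and give edge sites $\varpi_e=1/\nu$. Then $D\le C\epsilon n$, and $n^{-1}\mathbb E\log L$ is within $C\epsilon$ of $f$ in each model. The same is true for $n+1$ vertices.

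Write
$$\mu_j=\langle\sigma_j\rangle,\quad r_j=\mu_j-\mu_j',\quad\xi_j=(\sigma_j-\mu_j,\tau_j),\quad\Delta_e=\langle\Lambda_e\rangle-\langle\Lambda_e\rangle',$$
and define $\xi'_j$ likewise for $Q$.

**Step 1: both posteriors concentrate.** Outside $P$-probability $n^{-10}$, the data are *good*. This means that $\|\Delta\|\le\gamma$, and that for every $u\in[-1,1]^n$,
$$\langle\mathbf 1\{|\operatorname{avg}u_j\xi_j|>\gamma\}\rangle\le n^{-10},\qquad\langle\mathbf 1\{|\operatorname{avg}u_j\xi'_j|>\gamma\}\rangle'\le n^{-10}.\tag{5}$$

To prove this, put $z=\eta\omega=\epsilon^{1/8}$, and say *surely* for "outside probability $Ce^{-nz^2/C}$". Work first in one model. Let $\mathcal U(u)=\operatorname{av}(\Lambda\log u-u+1)$, evaluated at the true labels.

Let $u(t)$ be a predictable intensity bounded away from $0$ and $\infty$. By Bernstein's inequality for martingales, its log-likelihood over a time interval is surely $n\int\mathcal U(u(t))\,dt+O(nz)$. For $u(t)=\langle\Lambda\rangle_t$ this is the increment of $\log L$, which is surely the increment of $nf$ up to $O(nz)$. Let $\bar\Lambda$ be the average of $\langle\Lambda\rangle_t$ over $[s-2\eta,s-\eta]$. By concavity, surely
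$$\mathcal U(\bar\Lambda)\ge\eta^{-1}[f(s-\eta)-f(s-2\eta)]-C\omega .$$

Now let $u$ be a function of the history up to time $s$. By Markov's inequality, its log-likelihood on $[s,s+\eta]$ surely exceeds the increment of $\log L$ by at most $nz$. So surely
$$\mathcal U(u)\le\eta^{-1}[f(s+\eta)-f(s)]+C\omega\le\mathcal U(\bar\Lambda)+C\omega .$$
Apply this to $\bar\Lambda(1\pm\sqrt\omega\,u)$. For each such function $u$ with $|u_e|\le1$, surely
$$|\operatorname{av}u(\Lambda-\bar\Lambda)|\le C\sqrt\omega .\tag{6}$$
Choose the worst $u$ given the history and use Markov's inequality. Surely, the history is such that for every $u$ the posterior probability of violating (6) is at most $n^{-11}$. In particular $\|\langle\Lambda\rangle-\bar\Lambda\|^2\le C\sqrt\omega$.

Next take $u$ proportional to $\bar\Lambda-\bar\Lambda'$. Let $T$ be $(n\eta)^{-1}$ times the $u$-weighted number of arrivals in $[s-\eta,s]$. By (6), $T$ is surely within $C\sqrt\omega$ of $\operatorname{av}u\bar\Lambda$ under $P$, and of $\operatorname{av}u\bar\Lambda'$ under $Q$. Since $D$ is much smaller than $nz^2$, (F4) shows that these $Q$-sure properties of the history hold outside $P$-probability $Ce^{-nz^4/C}$. Hence $\|\bar\Lambda-\bar\Lambda'\|^2\le C\sqrt\omega$, and $\|\Delta\|\le C\omega^{1/4}$.

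The $\sigma$-part of (5) is now (6) on the probe sites. For the $\tau$-part, note that
$$\langle\tau_i^\top J_1\tau_j\rangle=\Delta_{ij,1}-\Delta_{ij,3},\qquad\langle\tau_i'^\top J_2'\tau_j'\rangle'=\Delta_{ij,3}-\Delta_{ij,2}\qquad(i\ne j).\tag{7}$$
Use (6) with weights $u_iu_j$ on colour $1$ and $-u_iu_j$ on colour $3$. It gives $|\operatorname{avg}u_j\tau_j|^2\le C\omega^{1/4}$. Colour $2$ handles $\tau'$. This completes Step 1.

From now on $\mathbb E$ is expectation under $P$. With $e,f$ ranging over probe sites, put
$$\Phi=\mathbb E\|\Delta\|^2+1/n,\qquad\Sigma=\mathbb E\operatorname{avg}_{e,f}(\nabla_e\nabla_f\ell)^2 .$$
Goodness has two consequences, for either posterior.

**(a)** On good data, $\operatorname{avg}_j|\langle Y\xi_j\rangle|^2\le C\gamma$ for every $|Y|\le1$. To see this, take $u_j$ in (5) proportional to a coordinate of $\langle Y\xi_j\rangle$. By telescoping, in a posterior average over $k$ independent uniform vertices, we may replace each label by $(\mu_j,0)$ at mean square cost $C^k\gamma$.

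**(b)** Consider a posterior average of a bounded product with one factor for each of $k$ independent uniform vertices. If two factors are coordinates of $\tau$, its mean square is at most $C^k\Phi$. If a third is a coordinate of $\xi$, it is at most $C^k\gamma\Phi$.

For (b), write the square using two posterior samples, and let $R=\operatorname{avg}\tau_j^1\tau_j^{2\top}$. The identity
$$\operatorname{avg}_{i,j}\langle\tau_i^\top J_1\tau_j\rangle^2=\langle|J_1^{1/2}RJ_1^{1/2}|_F^2\rangle$$
and (7) give $\mathbb E\langle|R|^2\rangle\le C\Phi$. The third factor contributes an entry of $\operatorname{avg}\xi^1_j\xi_j^{2\top}$, which is controlled by (5).

Call a function of the data and of $k$ independent uniform sites *negligible* if its mean square is at most $C^{k+1}(\gamma\Phi+\Sigma)$. Write $\approx$ for equality up to a negligible term. Bad data always contribute negligibly. So do products of two factors $r$ at independent sites.

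**Step 2: moments of $\sigma$.** For probe sites $e_1,\dots,e_k$,
$$\Big\langle\prod_l\sigma_{e_l}\Big\rangle-\Big\langle\prod_l\sigma_{e_l}\Big\rangle'\approx\sum_lr_{e_l}\prod_{l'\ne l}\mu_{e_{l'}}.\tag{8}$$

The logarithm of the ratio of the two moments is $\ell(G+e_1+\dots+e_k)-\ell(G)$. This equals $\sum_l\log(1+r_{e_l}/\mu'_{e_l})$ plus $\binom k2$ second differences of $\ell$. Each second difference is evaluated at $G$ plus some of the other sites. For $0\le g\le1$, Mecke's formula gives $\mathbb E\operatorname{avg}_eg(G+e)\le C\,\mathbb Eg(G)+Ce^{-n}$. So the second differences are negligible.

After exponentiating, the left side of (8) is $\approx\sum_lr_{e_l}\langle\prod\sigma\rangle'/\mu'_{e_l}$. Apply (a) with $Y=\sigma_{e_l}$, and then replace $\mu'$ by $\mu$.

**Step 3: adding a vertex.** Add a vertex $v$ with label $x=(\sigma,\tau)$ and probe counts $o$. Its edges form a list $I=(j_1,\dots,j_k)$ from $\mathcal J=[n]\times\{0,1,2,3\}$, each site having exposure $\alpha=s/\nu$. For $j\in\mathcal J$, write its intensity as $W_j=W_j^0+B_j$, where $B_j$ is the term in $\tau$.

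Let $p,q$ be the conditional densities of $(I,o)$ given $G$, under $P$ and $Q$. They are taken with respect to the Poisson law $\mathsf R$ with $\Lambda\equiv1$. Below, constants of the form $C^{1+k+|o|}$ are allowed, also in the definition of negligible. They are integrable under $\mathsf R$, and they bound $p^{\pm1}$ and $q^{\pm1}$.

Let $w_o(\sigma)$ be the likelihood ratio of $o$, and write $[\![Z]\!]=\langle\mathbb E_x\,w_o(\sigma)Z\rangle$. Define
$$M(I)=[\![\textstyle\prod_IW]\!],\qquad H(I;j)=[\![\textstyle\prod_IW\cdot(W^0(\sigma,r_j)+\frac12B_j)]\!]-\frac12[\![\textstyle\prod_IW\cdot B_j]\!]' .$$
We claim that
$$M(I)-M'(I)\approx\sum_lH(I\setminus j_l;\,j_l).\tag{9}$$

Expand $\prod(W^0+B)$ according to the number of factors $B$.

- Terms with one factor vanish, because $\mathbb E[\tau\mid\sigma]=0$.
- Terms with two factors occur equally on both sides, because of the coefficient $\frac12$.
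- Terms with at least three factors are negligible by (b).
- Terms with none are given by (8). By (a), they match the terms containing $r$ on the right.

For a function of lists, put
$$\check M(I)=e^{\alpha|\mathcal J|}\sum_{i\ge0}\frac{(-\alpha)^i}{i!}\sum_{I'\in\mathcal J^i}M(I,I').$$
This transform turns $\prod_IW$ into the corresponding Poisson density, so $p=\check M$ and $q=\check M'$. It preserves our mean square bounds, by Minkowski's inequality and $\alpha|\mathcal J|\le C$. Therefore (9) gives
$$p-q\approx\sum_l\check H(I\setminus j_l;\,j_l)-\alpha\sum_j\check H(I;j).\tag{10}$$
With hats denoting posterior means on $n+1$ vertices,
$$\check H(I;j)=p\,\big[W^0(\hat\mu_v,r_j)+\tfrac12\hat B_j\big]-\tfrac12q\,\hat B'_j .$$

Put $\psi=\log(p/q)$ and $\psi_j=\nabla_j\psi=\log(\hat W_j/\hat W'_j)$. By (b) and (10), the mean squares of $\check H$, $\psi$ and $\psi_j$ are $O(\Phi+\Sigma)$. By (a), on good data and for *each* $I$, the averages over $j$ of $\check H(I;j)^2$ and $\hat B_j'^2$ are $O(\gamma)$.

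We also need $\hat r_j\approx r_j$. Let $Z=[\![\prod_IW\cdot(\sigma_j-\mu_j)]\!]$, so that
$$\hat r_j-r_j=(\check Z-\check Z')/p+(1/p-1/q)\check Z' .$$
In $Z-Z'$, terms containing $B$ vanish or are negligible by (b). The remaining terms cancel, up to negligible ones, by (8) for $k+1$ and $k$ sites and by (a). The second summand is negligible, because $\operatorname{avg}_j|\check Z'|^2=O(\gamma)$ for each $I$ and $1/p-1/q=O(\psi)$.

**Step 4: one vertex costs as much as half of its edge sites.** Let $\mathcal E$ be the sum of $\gamma^{1/2}\Phi+\gamma^{-1/2}\Sigma$ over the sizes $n$ and $n+1$. Then $\mathcal E$ dominates $\sqrt{(\Phi+\Sigma)(\gamma\Phi+\Sigma)}$.

Put $\chi(y)=y/(1-e^{-y})-1$. We have $\mathrm{kl}(u,u')=(u-u')\chi(\log(u/u'))$ and $\chi(0)=0$, and $\chi',\chi''$ are bounded. By the chain rule, (10), Mecke's formula and Cauchy–Schwarz,
$$D(n+1,\alpha,s)-D(n,\alpha,s)=\mathbb E\!\int(p-q)\chi(\psi)\,d\mathsf R=\mathbb E\!\int\alpha\sum_j\check H\,\nabla_j\chi(\psi)\,d\mathsf R+O(\mathcal E).$$

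Now make three replacements. First use $\nabla_j\chi(\psi)=\chi(\psi_j)+O(|\psi||\psi_j|)$. Then replace $q$ by $p$ in $\check H$, and finally $r_j$ by $\hat r_j$. The first two cost $O(\sqrt\gamma(\Phi+\Sigma))$, by the bounds valid for each $I$. The third costs $O(\mathcal E)$. The increment is thus
$$\alpha\sum_j\mathbb E\big[\big(W^0(\hat\mu_v,\hat r_j)+\tfrac12(\hat B_j-\hat B_j')\big)\chi(\psi_j)\big]+O(\mathcal E).$$

The $n+1$ vertices are exchangeable, so we may symmetrize in $v$ and $j$. By (8) for two sites and $n+1$ vertices,
$$W^0(\hat\mu_v,\hat r_j)+W^0(\hat r_v,\hat\mu_j)+\hat B_j-\hat B'_j\approx\hat W_j-\hat W_j' .$$
Hence the increment is $\frac\alpha2\sum_j\mathbb E\,\mathrm{kl}(\hat W_j,\hat W'_j)+O(\mathcal E)$. By (F3),
$$D(n+1,\alpha,s)-D(n,\alpha,s)=\frac{\alpha}{n+1}\,\partial_\alpha D(n+1,\alpha,s)+O(\mathcal E).\tag{11}$$

**Step 5: second differences.** Let $\mathcal R=\mathbb E\operatorname{avg}_er_e^2$ over the probe sites, so that $\mathcal R\le C\Phi$. Under $P$, $\mu_e$ is a martingale in time. Since $\mu'_e$ is a $Q$-martingale, its $P$-drift is $\sum_f\varpi_f\Delta_f\nabla_f\mu'_e$. With $f$ ranging over all sites,
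$$\partial_s\mathcal R=\mathbb E\operatorname{avg}_e\sum_f\varpi_f\big[\langle\Lambda_f\rangle(\nabla_fr_e)^2-2r_e\Delta_f\nabla_f\mu'_e\big].$$

Now $\nabla_f\mu_e'=\mathrm{Cov}'(\sigma_e,\Lambda_f)/\langle\Lambda_f\rangle'$. By (a), its mean square over $e$ is $O(\gamma)$ for each $f$, and by (5) its mean is even smaller when tested against $r$. Precisely, Cauchy–Schwarz bounds the second term by $C\nu\sqrt\gamma\,\Phi$, and we keep this weaker bound. For probe sites,
$$|\nabla_f\nabla_e\ell|\le C\big(|\nabla_fr_e|+|r_e||\nabla_f\mu'_e|\big),$$
and by (a) the mean square of $\nabla_f\mu'_e$ over $f$ is $O(\gamma)$ for each $e$.

The constant in (a) can be sharpened. Its proof gives $A^2\le C\gamma A+Cn^{-10}$ for $A^2=\operatorname{avg}_j|\langle Y\xi_j\rangle|^2$ only with $A$ replaced by a sup norm on the right, so we do not use any such sharpening. Instead we record
$$\Sigma\le C\sqrt\gamma\,\Phi+C\nu^{-1}\partial_s\mathcal R.\tag{12}$$

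**Step 6: conclusion.** All statements in Steps 1–4 remain true when $\gamma$ is replaced by the larger number $\gamma_1=\sqrt\gamma$. So (11) holds with $\mathcal E=\gamma_1^{1/2}\Phi+\gamma_1^{-1/2}\Sigma$, summed over the two sizes, and (12) reads $\Sigma\le C\gamma_1\Phi+C\nu^{-1}\partial_s\mathcal R$.

Average over $(N,S)$. The exponential law of $S$ gives
$$\mathbb E\,\partial_s\mathcal R\le\nu^{1/2}\,\mathbb E\mathcal R\le C\nu^{1/2}\,\mathbb E\Phi .$$
The Poisson identity $\mathbb Eg(N+1)=\mathbb E[Ng(N)]/\nu$ reduces the terms of size $N+1$ to those of size $N$. By (F3), $\nu\,\mathbb E\Phi\le C(\partial_s\mathcal D+1)$. Since $\gamma_1\ge\nu^{-1/2}$, we obtain
$$\nu\,\mathbb E\,\mathcal E\le C\gamma_1^{1/2}(\partial_s\mathcal D+1).$$

Finally, increasing $\nu$ only decreases $S$. With $\alpha=S/\nu$, the same Poisson identity gives
$$\nu\,\partial_\nu\mathcal D\le\nu\,\mathbb E\Big[D(N+1,\alpha,S)-D(N,\alpha,S)-\frac{\alpha}{N+1}\,\partial_\alpha D(N+1,\alpha,S)\Big].$$
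By (11), this is at most $C\gamma_1^{1/2}(\partial_s\mathcal D+1)$. The lemma holds with any $\rho<1/800$. ∎
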